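\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Noncommutative fractional integrals at the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_\theta$ be a quantum torus or a quantum Euclidean space of dimension $d$, and let $I^\alpha$ be the fractional integral of order $0<\alpha<d$. We prove the strong-type endpoint estimate
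\[
\|I^\alpha f\|_{L_{d/(d-\alpha),1}(\M_\theta)}\le C\|f\|_{L_1(\M_\theta)}
\]
for tuples $f$ satisfying any homogeneous linear constraint that excludes Dirac masses. The constant does not depend on $\theta$. This yields the Gagliardo--Nirenberg--Sobolev embedding $W^1_1\subset L_{d/(d-1),1}$ on all quantum tori of dimension $d\ge2$, and its analogue for every elliptic canceling operator. We also show that the classical constrained Hardy--Littlewood--Sobolev inequality at $p=1$ holds in the completely bounded sense whenever it holds at all. Finally, we obtain bounded solutions of Bourgain--Brezis type for the divergence equation on quantum tori. All these results come from one explicit construction, valid for any action of $\R^d$ on any von Neumann algebra.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For $0<\alpha<d$, let $I^\alpha$ be the Fourier multiplier on $\R^d$ with symbol $|\xi|^{-\alpha}$. The Hardy--Littlewood--Sobolev theorem says that $I^\alpha$ maps $L_p$ into $L_q$ when $1<p<q<\infty$ and $1/p-1/q=\alpha/d$. At $p=1$ only a weak-type estimate survives, as one sees by approximating a Dirac mass. Nevertheless the inequality of Gagliardo and Nirenberg,
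\begin{equation}\label{GN}
\|u\|_{d/(d-1)}\le C_d\|\nabla u\|_1,\qquad d\ge2,
\end{equation}
is true, and Alvino \cite{Al} showed that one may put the Lorentz norm of $L_{d/(d-1),1}$ on the left.

The reason is that a gradient cannot resemble a Dirac mass. Bourgain and Brezis \cite{BB1,BB2} discovered that other constraints have the same effect, and Van Schaftingen \cite{VS} characterized the differential operators that can replace $\nabla$ in \eqref{GN}. Ayoush, Stolyarov and Wojciechowski \cite{ASW} treated the analogous question for martingale fractional integrals. Their work led to the following general theorem (see also \cite{HS} for divergence-free fields).

\begin{theorem}[\cite{St}]\label{classical}
Let $\W$ be a closed subspace of $\mathcal S'(\R^d;\C^\ell)$ that is invariant under translations and dilations, and let $0<\alpha<d$. Then $I^\alpha$ is bounded from $\W\cap L_1$ into $L_{d/(d-\alpha),1}$ if and only if $\W$ contains no distribution $\delta_0\otimes v$ with $v\ne0$.
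\end{theorem}

In the noncommutative setting, the range $p>1$ and the weak-type endpoint are well understood. Junge and Mei \cite{JM} treated ultracontractive semigroups. Randrianantoanina and Wu \cite{RW} treated martingales, and obtained strong type at $p=1$ after replacing $L_1$ by the Hardy space. Xiong, Xu and Yin \cite{XXY} developed Sobolev spaces on the quantum torus $\T^d_\theta$, and their critical embeddings into $L_q$ require $p>1$. Recently Sukochev, Tastankul, Tulenov and Zanin proved that $W^d_1(\T^d_\theta)\subset L_\infty(\T^d_\theta)$ \cite{S1} and studied embeddings into symmetric spaces by means of convolution inequalities \cite{S2}. On the quantum phase space, a type I factor, the analogue of \eqref{GN} is due to Lafleche \cite{La}. As far as we know, \eqref{GN} has remained open on quantum tori, and no noncommutative form of Theorem~\ref{classical} has appeared.

The classical arguments use level sets, restrictions to lines or hyperplanes, or the direction of $f$ near a point. None of these is available on $\T^d_\theta$. Banach space valued inequalities do not help either, because all translates of an operator have the same $L_1$-norm.

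The purpose of this article is to prove Theorem~\ref{classical} for quantum tori and quantum Euclidean spaces, with no loss in the exponents or in the class of constraints. The simplest case is
\begin{equation}\label{qGN}
\|x-\tau(x)\one\|_{L_{d/(d-1),1}(\T^d_\theta)}\le C_d\sum_{j=1}^d\|\partial_jx\|_{L_1(\T^d_\theta)},\qquad d\ge2.
\end{equation}
We do not use Theorem~\ref{classical}, so the case $\theta=0$ gives another proof of it.

We work on the dual side and correct a test operator, one scale at a time, so that it stays bounded. Damping a partial sum to make room for later terms is an idea of Jones \cite{Jo} and of Bourgain and Brezis. Using the constraint to move mass from a ball to an annulus is the mechanism of \cite{BVS}. Our gain from one scale to the next is a dual counterpart of the gain for nonconcentrated measures in \cite{ASW,St}. Two further ingredients handle noncommutativity. The tangent inequality for the operator concave function $t^{1/p}$ tells us where to correct. An average over all words in the current partial sum then absorbs the commutation errors.

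Section~1 fixes the notation. Section~2 begins with the construction (Theorem~\ref{correction}). We then deduce the endpoint estimate in its Besov--Lorentz form (Theorem~\ref{main}) and the Sobolev inequalities (Corollary~\ref{sobolev}). Theorem~\ref{cb} shows that the condition of Theorem~\ref{classical} also characterizes the complete boundedness of $I^\alpha:\W\cap L_1\to L_{d/(d-\alpha)}$. In the appendix we solve equations such as $\operatorname{div}Y=g$ on $\T^d_\theta$, with $Y$ both bounded and of critical smoothness.

\section{Preliminaries and notation}

\subsection{Noncommutative spaces and operator inequalities}

Let $\N$ be a von Neumann algebra. If $\N$ carries a normal faithful semifinite trace $\tau$, then $L_q(\N)$ and $L_{q,1}(\N)$ denote the associated Lebesgue and Lorentz spaces \cite{PX}. Recall that
\begin{equation}\label{lorentz}
\|x\|_{q,1}\le C\|x\|_{q_0}^{1/2}\|x\|_{q_1}^{1/2}\qquad\text{if } q_0\ne q_1\text{ and } 2/q=1/q_0+1/q_1 .
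\end{equation}
The norm of a tuple is the sum of the norms of its entries. We use freely that $t\mapsto t^\eta$ is operator monotone and operator concave for $0<\eta\le1$.

For $a=(a_1,\dots,a_\ell)\in\N^\ell$ put
\[
Q(a)=\sum_{i=1}^\ell(a_i^*a_i+a_ia_i^*).
\]
By convexity, $Q(\sum_jb_j)\le\sum_jt_j^{-1}Q(b_j)$ whenever $t_j>0$ and $\sum_jt_j\le1$. The same holds with $bb^*$ in place of $Q(b)$.

For $z\in\N$ and $H\in\N_+$ we write
\[
z\lhd H\qquad\text{if}\qquad\begin{pmatrix}H&z\\z^*&H\end{pmatrix}\ge0 .
\]
Equivalently, $z=H^{1/2}vH^{1/2}$ for some contraction $v$. Such relations can be added and integrated, and they persist when $H$ is enlarged. If $z\lhd H$ then $cz\lhd|c|H$ for $c\in\C$. For selfadjoint $z$ the relation means $\pm z\le H$.

\begin{lemma}\label{dom}
Let $z,u\in\N$ and $H\in\N_+$.
\begin{enumerate}[\rm(i)]
\item If $z\lhd H$, then $z+z^*\le2H$, and both $z^*z$ and $zz^*$ are at most $\|H\|H$.
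\item If $z\lhd H$, then $uz\lhd t^{-1}uHu^*+tH$ for every $t>0$.
\item $z\lhd(|z|^p+|z^*|^p)^{1/p}$ for $1\le p<\infty$.
\item If $z\lhd H$ and $\|z\|\le1$, then $z\lhd H^\eta$ for $0<\eta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from $z=H^{1/2}vH^{1/2}$. For (ii), conjugate the matrix by $\operatorname{diag}(t^{-1/2}u,t^{1/2})$ and enlarge its diagonal entries. For (iii), enlarge the diagonal entries of the positive matrix $\left(\begin{smallmatrix}|z^*|&z\\z^*&|z|\end{smallmatrix}\right)$. For (iv), apply the three lines theorem to $(H+\eps)^{-\zeta/2}z(H+\eps)^{-\zeta/2}$ and let $\eps\to0$.
\end{proof}

\subsection{Actions of $\R^d$}

Let $(\sigma_y)_{y\in\R^d}$ be a weak* continuous group of automorphisms of $\N$. For $h\in L_1(\R^d)$ and $a\in\N$ set
\[
h*a=\int_{\R^d}h(y)\sigma_y(a)\,dy,\qquad h_r(y)=r^{-d}h(y/r).
\]
A matrix-valued kernel acts on tuples by $(h*a)_i=\sum_jh_{ij}*a_j$. If $\sigma$ preserves a trace, the same formulas make sense on $L_1(\N)$. For scalar $h$, the Cauchy--Schwarz inequality gives
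\begin{equation}\label{CS}
Q(h*a)\le\|h\|_1\,|h|*Q(a).
\end{equation}
If $h$ is a probability density, Jensen's operator inequality gives
\begin{equation}\label{jensen}
h*X^\eta\le(h*X)^\eta,\qquad X\in\N_+,\quad 0<\eta\le1.
\end{equation}

We write $B(r)$ for the ball of radius $r$ centered at $0$, and fix two probability densities:
\[
\m=|B(1)|^{-1}\chi_{B(1)},\qquad w(y)=c_d(1+|y|)^{-d-1}.
\]
Clearly $w\le C_d\,w*\m$. For $s\le r$, the function $g(y)=w_s(y)\min(1,|y|^2/r^2)$ satisfies
\begin{equation}\label{kernel}
\|g\|_1\le C_d\,\frac sr,\qquad g*w_r\le C_d\,\frac sr\,w_r .
\end{equation}
Indeed, for $r=1$ we have $g\le c_ds\min(|y|^{1-d},|y|^{-1-d})$, and this minimum is integrable and decays like $w$.

Let $\theta$ be a real antisymmetric $d\times d$ matrix and let $\Xi$ be $\mathbb Z^d$ or $\R^d$. We denote by $\M_\theta$ the twisted group von Neumann algebra of $\Xi$. It is generated by unitaries satisfying
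\[
U(\xi)U(\xi')=e^{\pi i\langle\xi,\theta\xi'\rangle}U(\xi+\xi').
\]
This is the quantum torus $\T^d_\theta$ if $\Xi=\mathbb Z^d$, and the quantum Euclidean space $\R^d_\theta$ if $\Xi=\R^d$ \cite{XXY,GJP}. The action is $\sigma_yU(\xi)=e^{-2\pi iy\cdot\xi}U(\xi)$, and it preserves the canonical trace $\tau$. For $X\ge0$, the integral of $\sigma_y(X)$ over $[0,1]^d$, respectively over $\R^d$, equals $\tau(X)\one$. Put $R_0=1$ for $\T^d_\theta$ and $R_0=\infty$ for $\R^d_\theta$. Then, for every finite $R\le R_0$,
\begin{equation}\label{ergodic}
\chi_{B(3R)}*X\le6^d\tau(X)\one,\qquad X\ge0.
\end{equation}
An element $x\in L_1(\M_\theta)$ is determined by its Fourier transform $\widehat x(\xi)=\tau(U(\xi)^*x)$, and $\widehat{h*x}=\widehat h\,\widehat x$. The derivation $\partial_j$ has symbol $2\pi i\xi_j$.

\section{Fractional integrals of constrained operators}

Fix a smooth radial function $\phi\ge0$, supported in $\{1/2\le|\xi|\le1\}$, with $\int_0^\infty\phi(r\xi)\,dr/r=1$ for $\xi\neq0$. Let $e$ be a scalar or matrix symbol that is smooth away from $0$ and homogeneous of degree $-\alpha$. Its Fourier multiplier on $\M_\theta$ is
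\begin{equation}\label{calderon}
T_ef=\int_0^{R_0}r^\alpha\,\varphi_r*f\,\frac{dr}r,\qquad\widehat\varphi=\phi e .
\end{equation}
On the torus it annihilates the constants. The \emph{fractional integral} $I^\alpha$ corresponds to $e(\xi)=|\xi|^{-\alpha}$.

We encode constraints in a way that makes sense for every action.

\begin{definition}
A \emph{cancellation kernel} is a Schwartz function $\Psi:\R^d\to\mathbb M_\ell$ whose value at $0$ is the identity matrix. If $\sigma$ preserves a trace on $\N$, a tuple $f\in L_1(\N)^\ell$ is \emph{$\Psi$-constrained} when $\Psi_r*f=0$ for all $r>0$.
\end{definition}

The next lemma shows that this covers the usual constraints.

\begin{lemma}\label{examples}
\begin{enumerate}[\rm(i)]
\item Let $\W$ be as in Theorem~\ref{classical}, with no element $\delta_0\otimes v$, $v\ne0$. There is a cancellation kernel $\Psi$ such that $\Psi_r*f=0$ for all $f\in\W$ and $r>0$.
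\item Let $P$ be a smooth homogeneous matrix symbol on $\R^d\setminus\{0\}$ with $\bigcap_{\xi\ne0}\ker P(\xi)=\{0\}$. There is a cancellation kernel $\Psi$, depending only on $P$, such that $f\in L_1(\M_\theta)^\ell$ is $\Psi$-constrained whenever $P(\xi)\widehat f(\xi)=0$ for all $\xi\in\Xi\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\W_\perp$ be the space of Schwartz functions annihilated by $\W$. Evaluation at $0$ maps $\W_\perp$ onto $\C^\ell$. Otherwise some nonzero $\delta_0\otimes v$ would lie in $(\W_\perp)^\perp=\W$. Choose $g_i\in\W_\perp$ with $g_i(0)$ equal to the $i$-th basis vector, and let $g_i(-y)$ be the $i$-th row of $\Psi(y)$.

(ii) The matrix $J=\int\phi P^*P\,d\xi$ is invertible. Take $\widehat\Psi=J^{-1}\phi P^*P$.
\end{proof}

\subsection{Bounded corrections}

In this subsection $(\N,\sigma)$ is arbitrary. Fix $1<p<\infty$ and $0<R<\infty$, and put $\eta=1/p$. Call $X\in\N_+$ \emph{admissible} if $\chi_{B(3R)}*X\le\one$. For $0<r\le R$ define
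\[
\K_r=\big\{S\in\N_+:\ S\le\m_r*(\chi_{B(3r)}*X)^\eta\ \text{for some admissible }X\big\}.
\]
Roughly speaking, $\K_r$ is the positive part of the unit ball of $\ell_p$ over the cubes of side $r$. The rest of the paper depends on the following theorem. Its point is that the bound does not depend on the number of scales.

\begin{theorem}\label{correction}
Let $\Psi$ be a cancellation kernel and $\varphi$ a scalar Schwartz function. There are constants $L\in\{2,4,8,\dots\}$, $\rho\in(0,1)$ and $C$, depending only on $d,p,\Psi,\varphi$, with the following property. Put $r_k=RL^{-k}$ and $\Theta(y)=\Psi(\sqrt L\,y)$. For $0\le k\le n$, let $z_k\in\N^\ell$, $H_k\in\N_+$ and $a_k\ge0$ satisfy
\begin{equation}\label{data}
z_{k,i}\lhd H_k\quad(1\le i\le\ell),\qquad w_{r_k}*H_k\in a_k\K_{r_k}.
\end{equation}
Then there exist $h_k\in\N^\ell$ such that
\begin{equation}\label{bounded}
\Big\|\sum_{k=0}^n\big(\varphi_{r_k}*z_k-\Theta_{r_k}*h_k\big)\Big\|_\infty\le C\max_ka_k .
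\end{equation}
If $\sigma$ preserves a normal faithful tracial state, then moreover
\begin{equation}\label{size}
\|h_k\|_p\le C\,(r_k/R)^{d/p}\sum_{j\ge k}\rho^{j-k}a_j .
\end{equation}
\end{theorem}

The proof needs three lemmas. The first lists the properties of $\K_r$.

\begin{lemma}\label{K}
\begin{enumerate}[\rm(i)]
\item $\K_r$ is a convex set of contractions, and $h*\K_r\subset\K_r$ for every probability density $h$.
\item If $X$ is admissible and $\eta\le\beta\le1$, then $w_r*(r^dX)^\beta\in C_d\K_r$.
\item If $\sigma$ preserves a normal faithful tracial state, then $\|S\|_p\le(r/R)^{d/p}$ for $S\in\K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The admissible operators form a convex set that is stable under $X\mapsto h*X$. So (i) follows from operator concavity and \eqref{jensen}.

Put $T=\chi_{B(3r)}*X$. The operator $\chi_{B(r)}*X$ is a contraction, and it is at most $\sigma_y(T)$ for $|y|\le r$. Hence
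\[
\m_r*(r^dX)^\beta\le C_d(\chi_{B(r)}*X)^\beta\le C_d(\chi_{B(r)}*X)^\eta\le C_d\,\m_r*T^\eta .
\]
Now (ii) follows from (i) and $w\le C_d\,w*\m$. For (iii), note that $\|S\|_p^p\le\tau(T)=|B(3r)|\tau(X)$ and $|B(3R)|\tau(X)\le1$.
\end{proof}

Given $L\ge32$, we use the indicator functions of a small ball and of the annulus around it:
\[
\psi=\chi_{B(5/L)},\qquad\nu=\chi_{B(1/4)\setminus B(5/L)}.
\]
The second lemma provides a strict gain from one scale to the next. It is essential that $c$ and $C_d$ do not depend on $L$.

\begin{lemma}\label{step}
Let $A\ge1$ and $c=\eta\,4^{-d}/(2A)$. For every $r\le R$ and $S'\in\K_{r/L}$ there are $S\in\K_r$ and $\lambda\in C_dL^d\K_r$ such that $w_r*\lambda\in C_d\K_r$ and
\[
(1+c)S'+A\,\nu_r*\lambda\le S+\psi_r*\lambda .
\]
\end{lemma}

\begin{proof}
Let $X$ be an admissible operator associated with $S'$. Replacing $\sigma_y$, $X$, $R$ by $\sigma_{ry}$, $r^dX$, $R/r$, we may assume $r=1$. Put
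\[
T=\chi_{B(3)}*X,\qquad S=\m*T^\eta\in\K_1,\qquad X^\flat=\m_{1/L}*X.
\]
Then $g*X^\flat\le T$ whenever $0\le g\le\chi_{B(2)}$. Also $\sigma_vX^\flat\le C_dL^dT$ for $|v|\le2$.

For positive $V$ dominated by a multiple of $T$, define
\[
D(V)=\frac{\sin\pi\eta}\pi\int_0^\infty(t+T)^{-1}V(t+T)^{-1}\,t^\eta\,dt .
\]
The integral converges in norm. The map $D$ is additive and order preserving, and $D(T)=\eta T^\eta$. For $0\le U\le T$ we have
\[
(t+U)^{-1}-(t+T)^{-1}\ge(t+T)^{-1}(T-U)(t+T)^{-1}.
\]
Integrating gives the tangent inequality
\begin{equation}\label{tangent}
T^\eta-U^\eta\ge D(T-U).
\end{equation}

Set $b=(2A|B(1)|)^{-1}$ and
\[
\lambda=b\int_{B(1/2)}\sigma_{-v}D(\sigma_vX^\flat)\,dv .
\]
Then $\lambda\le C_dL^dS$. For a bounded kernel $h\ge0$ of compact support, a change of variables gives
\begin{equation}\label{hlambda}
h*\lambda=b\int_{\R^d}\sigma_yD(h^y*X^\flat)\,dy,\qquad h^y(v)=h(y+v)\chi_{B(1/2)}(v).
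\end{equation}
Taking $h=\m$, we get $\m*\lambda\le C_d\,\chi_{B(3/2)}*T^\eta\le C_d\,w*S$. Therefore $w*\lambda\le C_d\,w*w*S$, which belongs to $C_d\K_1$.

For $|y|\le1$ let $U_y=\sigma_{-y}(\psi*X^\flat)$, so that $0\le U_y\le T$. We have
\[
S'\le(\chi_{B(4/L)}*X)^\eta\le(\psi*X^\flat)^\eta=\sigma_y(U_y^\eta).
\]
So \eqref{tangent} yields $\sigma_y(T^\eta)-S'\ge\sigma_yD(T-U_y)\ge0$. Averaging over $B(1)$,
\[
S-S'\ge2Ab\int_{B(1)}\sigma_yD(T-U_y)\,dy .
\]
Next, $\nu^y=0$ for $|y|>1$, and $\nu^y*X^\flat\le T-U_y$ for $|y|\le1$. Also $\psi^y*X^\flat=U_y$ for $|y|\le1/4$. Thus \eqref{hlambda} gives
\[
\nu*\lambda\le b\int_{B(1)}\sigma_yD(T-U_y)\,dy,\qquad\psi*\lambda\ge b\int_{B(1/4)}\sigma_yD(U_y)\,dy .
\]
Combining the last three inequalities and using $A\ge1$, we obtain
\[
S-S'-A\,\nu*\lambda+\psi*\lambda\ge b\int_{B(1/4)}\sigma_yD(T)\,dy\ge b\eta\,|B(1/4)|\,S'=cS'.\qedhere
\]
\end{proof}

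We shall have to multiply error terms by the partial sum already constructed, and this destroys domination. The third lemma enlarges a majorant so that it survives such products. Call $Y\in\N^\ell$ \emph{contractive} if each $\|Y_i\|\le1$. The \emph{letters} of $Y$ are the $2\ell$ operators $Y_i$ and $Y_i^*$. Define normal completely positive maps
\[
\Phi_Y(X)=\frac1{2\ell}\sum_{i=1}^\ell(Y_iXY_i^*+Y_i^*XY_i),\qquad
\Gamma_Y=\sum_{m\ge0}\gamma_m\Phi_Y^m,\qquad\gamma_m=\frac{4^{-m}}{(m+1)^2}.
\]

\begin{lemma}\label{words}
Let $Y,Y'$ be contractive, $X\in\N_+$ and $M=33\ell$.
\begin{enumerate}[\rm(i)]
\item $X\le\Gamma_YX$ and $\Gamma_Y\Gamma_YX\le14\,\Gamma_YX$. The norm of $\Gamma_Y$ is at most $2$ on $\N$, and also on $L_p(\N)$ in the tracial case.
\item If $z\lhd\Gamma_YX$ and $u$ is a letter of $Y$, then $uz\lhd M\,\Gamma_YX$.
\item If $\|X\|\le\kappa\le1$ and $Q=Q(Y'-Y)$, then
\begin{align*}
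\Gamma_{Y'}X-\Gamma_YX&\lhd\sqrt\kappa\;\Gamma_Y(X+Q),\\
Y_j'\,\Gamma_{Y'}X-Y_j\,\Gamma_YX&\lhd2M\sqrt\kappa\;\Gamma_Y(X+Q).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\gamma_0=1$, $\sum_m\gamma_m\le2$ and $\sum_{i+j=m}\gamma_i\gamma_j\le14\gamma_m$. Since $\gamma_m\le16\gamma_{m+1}$, we have
\[
u(\Gamma_YX)u^*\le2\ell\,\Phi_Y\Gamma_YX\le32\ell\,\Gamma_YX.
\]
So (ii) follows from Lemma~\ref{dom}(ii).

For (iii), let $u=u_1\cdots u_m$ be a word in the letters of $Y$. Let $u'$ be the same word in the letters of $Y'$, and put $\delta=u'-u$. Then
\begin{equation}\label{oneword}
\pm(u'Xu'^*-uXu^*)\le\sqrt\kappa\,uXu^*+(1+\kappa^{-1/2})\,\delta X\delta^*\le\sqrt\kappa\,(uXu^*+2\delta\delta^*).
\end{equation}
Write $\delta=\sum_{j=1}^mu_1\cdots u_{j-1}(u_j'-u_j)u'_{j+1}\cdots u'_m$, and use convexity with the weights $2^{j-m-1}$. This shows that the mean of $\delta\delta^*$ over all words of length $m$ is at most
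\[
\frac1{2\ell}\sum_{j=1}^m2^{m-j+1}\Phi_Y^{j-1}(Q).
\]
Moreover $\sum_{m\ge j}2^{m-j+1}\gamma_m\le\gamma_{j-1}$. The first assertion follows by averaging \eqref{oneword} and summing against $\gamma_m$.

In particular $\Gamma_{Y'}X\le2\Gamma_Y(X+Q)$. Lemma~\ref{dom}(ii) with $t=\sqrt\kappa$ now gives
\[
(Y'_j-Y_j)\Gamma_{Y'}X\lhd2\sqrt\kappa\,Q+\sqrt\kappa\,\Gamma_{Y'}X\le4\sqrt\kappa\,\Gamma_Y(X+Q).
\]
By (ii), $Y_j(\Gamma_{Y'}X-\Gamma_YX)\lhd M\sqrt\kappa\,\Gamma_Y(X+Q)$. Adding these two relations proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{correction}]
Dividing $\varphi$ by a constant, we may assume $|\varphi|+|\nabla\varphi|\le w$.

\smallskip
\noindent\emph{Step 1: the constants.} Let $A_0=\sup_y\sum_{i,j}|\Psi_{ij}(y)|\ge1$ and $A=4M^2A_0$. With $c$ and $C_d$ from Lemma~\ref{step}, choose $0<\eps\le1/4$ such that
\[
\rho:=\frac{(1+\eps)(1+C_d\eps)}{(1-\eps)(1+c)}<1 .
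\]
On $B(5/L)$ we have $\Theta_{ij}-\delta_{ij}=O(L^{-1/2})$. Outside $B(1/4)$ we have $\Theta_{ij}=O(L^{-1/2}w)$. Hence we can fix a power of two $L\ge32$ such that
\begin{equation}\label{theta}
\sum_{i,j}|\Theta_{ij}-\delta_{ij}\psi|\le A_0\,\nu+\frac\eps{8M^2}\,w .
\end{equation}
From now on $C$ denotes constants depending only on $d,p,\Psi$ and $L$. A small number $\kappa>0$ will be subject to finitely many conditions involving $\eps$ and these constants.

\smallskip
\noindent\emph{Step 2: reserving room, from fine to coarse scales.} Put $s_k=2A\sum_{j\ge k}\rho^{j-k}a_j$ and $S_{n+1}=0$. Suppose $S_{k+1}\in s_{k+1}\K_{r_{k+1}}$ has been defined. Apply Lemma~\ref{step}, by homogeneity, to $\frac{1+\eps}{1+c}S_{k+1}$. Call the resulting operators $\widetilde S_k$ and $\lambda_k$, and set
\[
S_k=(1-\eps)^{-1}\big(\widetilde S_k+\eps\,w_{r_k}*\lambda_k+A\,w_{r_k}*H_k\big).
\]
Since $s_k=\rho s_{k+1}+2Aa_k$, convexity gives $S_k\in s_k\K_{r_k}$. We also have $\lambda_k\in Cs_k\K_{r_k}$ and
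\begin{equation}\label{room}
(1+\eps)S_{k+1}+(A\nu+\eps w)_{r_k}*\lambda_k+A\,w_{r_k}*H_k\le(1-\eps)S_k+\psi_{r_k}*\lambda_k .
\end{equation}
The theorem is homogeneous in the data $(z_k,H_k,a_k)$. So we may assume that $\max_ka_k$ is a fixed small constant, chosen so that
\[
\|S_k\|\le\kappa,\qquad\|\lambda_k\|\le\kappa,\qquad\|w_{r_k}*H_k\|\le\kappa\qquad\text{for all }k.
\]

\smallskip
\noindent\emph{Step 3: the construction, from coarse to fine scales.} Let $Y_0=0$. As long as $Y_k$ is contractive, define
\[
h_{k,i}=Y_{k,i}\,\Gamma_{Y_k}(\lambda_k),\qquad\Delta_k=\varphi_{r_k}*z_k-\Theta_{r_k}*h_k,\qquad Y_{k+1}=Y_k+\Delta_k .
\]
To measure the oscillation of $Y_k$, put
\[
\omega_k=C_1\,w_{r_k}*\big(Q(h_k)+\kappa H_k\big),\qquad\Omega_k=\sum_{j<k}2^{j-k}\omega_j .
\]
Thus $\Omega_0=0$ and $\Omega_{k+1}=\frac12(\Omega_k+\omega_k)$.

The constant $C_1$ is chosen as follows. If $|g|\le t\,w_{r_k}$, then \eqref{CS} and Lemma~\ref{dom}(i) give
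\[
Q(g*h_k)\le t^2\,w_{r_k}*Q(h_k),\qquad Q(g*z_k)\le2\ell t^2\kappa\,w_{r_k}*H_k.
\]
The kernels occurring in $\Delta_k$ satisfy this with $t=C$. For $|y|\le r_k$, those occurring in $\sigma_y\Delta_k-\Delta_k$ satisfy it with $t=C|y|/r_k$. So there is a $C_1$, independent of $\kappa$, such that for all $y\in\R^d$
\begin{equation}\label{increments}
Q(\Delta_k)\le\omega_k,\qquad Q(\sigma_y\Delta_k-\Delta_k)\le2\min\Big(1,\frac{|y|^2}{r_k^2}\Big)(\omega_k+\sigma_y\omega_k).
\end{equation}
Now use convexity of $Q$ with the weights $2^{j-k}$, followed by \eqref{kernel}. This gives
\begin{equation}\label{osc}
\int w_{r_k}(y)\,Q(\sigma_yY_k-Y_k)\,dy\le C\sum_{j<k}2^{k-j}L^{j-k}\omega_j\le C\,\Omega_k .
\end{equation}
Note also that $\|\omega_k\|\le C\kappa^2\le\kappa$ for small $\kappa$. Hence $\|\Omega_{k+1}\|\le\kappa$.

We claim that, for $0\le k\le n+1$, the tuple $Y_k$ is contractive and
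\begin{equation}\label{invariant}
Y_{k,i}^*Y_{k,i}+\Gamma_{Y_k}(S_k+\Omega_k)\le\one,\qquad1\le i\le\ell .
\end{equation}
The case $k=n+1$ gives \eqref{bounded}. In the tracial case $\|h_{k,i}\|_p\le2\|\lambda_k\|_p$, so \eqref{size} follows from Lemma~\ref{K}(iii). It remains to prove the claim, which is clear for $k=0$.

\smallskip
\noindent\emph{Step 4: the induction.} Assume the claim up to index $k$. We drop that index and mark the next one by a prime. Write
\[
\Gamma=\Gamma_Y,\quad F=\Gamma(S+\Omega),\quad G=\Gamma(\psi_r*\lambda),\quad V=w_r*\lambda+w_r*H+\Omega .
\]
Then $\|F\|\le4\kappa$ and $\|G\|\le2\kappa$.

Let $Q_y=Q(\sigma_yY-Y)$, so that $\|Q_y\|\le8\ell$. Since $\sigma_y(h_j)=(\sigma_yY_j)\,\Gamma_{\sigma_yY}(\sigma_y\lambda)$, Lemma~\ref{words}(iii) gives
\begin{equation}\label{freeze}
\sigma_y(h_j)-Y_j\Gamma(\sigma_y\lambda)\lhd2M\sqrt\kappa\;\Gamma(\sigma_y\lambda+Q_y).
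\end{equation}
We draw two consequences.

First, by Lemma~\ref{words}(ii), $\sigma_y(h_j)\lhd C\,\Gamma(\sigma_y\lambda+\sqrt\kappa\,Q_y)$. This majorant has norm at most $C\sqrt\kappa$. So Lemma~\ref{dom}(i) gives $\sigma_yQ(h)\le C\sqrt\kappa\,\Gamma(\sigma_y\lambda+Q_y)$. Integrating against $w_r$ and using \eqref{osc}, we get $\omega\le C\sqrt\kappa\,\Gamma V$. By Lemma~\ref{words}(i),
\begin{equation}\label{omega}
\Gamma\omega\le C\sqrt\kappa\;\Gamma V .
\end{equation}

Second, integrate \eqref{freeze} against the entries of $\Theta_r$, and split $\Theta_{ij}$ as $\delta_{ij}\psi+(\Theta_{ij}-\delta_{ij}\psi)$. Use \eqref{theta}, \eqref{osc}, Lemma~\ref{words}(ii) and $\varphi_r*z_i\lhd w_r*H$. We obtain
\[
Y_i'=Y_i(\one-G)+v_i,\qquad v_i\lhd\Gamma E,
\]
where
\[
E=w_r*H+MA_0\,\nu_r*\lambda+\frac\eps{8M}\,w_r*\lambda+C\sqrt\kappa\,V .
\]

For small $\kappa$ we have $\|\Gamma E\|\le1$, and so $v_i^*v_i\le\Gamma E$. Also $Y_i^*v_i\lhd M\,\Gamma E$. Therefore
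\[
2\operatorname{Re}\big((\one-G)Y_i^*v_i\big)\le2M\,\Gamma E+G^2+v_i^*v_i.
\]
By \eqref{invariant} and $GF+FG\le G^2+F^2$,
\[
(\one-G)Y_i^*Y_i(\one-G)\le(\one-G)(\one-F)(\one-G)\le\one-F-2G+2G^2+F^2 .
\]
We have $F^2\le4\kappa F\le\eps F$ and $3G^2\le6\kappa G\le G$ for small $\kappa$. Adding these estimates gives
\[
\one-Y_i'^*Y_i'\ge\Gamma\big((1-\eps)(S+\Omega)+\psi_r*\lambda-4ME\big).
\]
Now insert \eqref{room}. Recall that $A=4M^2A_0\ge4M+1$ and $\eps\le1/4$. For small $\kappa$ we find
\begin{equation}\label{have}
\one-Y_i'^*Y_i'\ge\Gamma\Big((1+\eps)S'+\frac12\Omega+\frac\eps4V\Big)\ge0 .
\end{equation}

In particular $Y'$ is contractive. We may therefore apply Lemma~\ref{words}(iii) to $S'+\Omega'$, whose norm is at most $2\kappa$. With \eqref{increments} and \eqref{omega}, this gives
\begin{align*}
\Gamma_{Y'}(S'+\Omega')&\le\Gamma(S'+\Omega')+\sqrt{2\kappa}\;\Gamma(S'+\Omega'+\omega)\\
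&\le\Gamma\Big((1+\sqrt{2\kappa})S'+\frac12\Omega+C\sqrt\kappa\,V\Big).
\end{align*}
For small $\kappa$, comparison with \eqref{have} proves \eqref{invariant} at index $k+1$. None of the conditions on $\kappa$ involved $k$, $n$, $R$ or $(\N,\sigma)$. This completes the proof.
\end{proof}

We shall mostly use the theorem in its dual form.

\begin{corollary}\label{dual}
Assume that $\sigma$ preserves a normal faithful semifinite trace $\tau$. There are $L\ge2$ and $C$, depending only on $d,p,\Psi,\varphi$, such that for every $\Psi$-constrained $f\in L_1(\N)^\ell$ and all data satisfying \eqref{data} with $r_k=RL^{-k}$,
\[
\Big|\sum_{k=0}^n\sum_{i=1}^\ell\tau\big((\varphi_{r_k}*f_i)\,z_{k,i}\big)\Big|\le C\,\|f\|_1\max_ka_k .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{correction} to the kernels $\varphi(-y)$ and $\Psi(-y)^{\mathsf T}$. Pair the sum in \eqref{bounded} with $f$ and move the convolutions onto $f$. The terms containing $h_k$ vanish because $\Psi_{r_k/\sqrt L}*f=0$.
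\end{proof}

\subsection{Strong-type boundedness and Sobolev inequalities}

We return to quantum tori and quantum Euclidean spaces. The following is our main estimate.

\begin{theorem}\label{main}
Let $\Psi$ be a cancellation kernel, $\varphi$ a Schwartz function and $1<q<\infty$. There is a constant $C$, independent of $\theta$, such that every $\Psi$-constrained $f\in L_1(\M_\theta)^\ell$ satisfies
\[
\int_0^{R_0}r^{d-d/q}\,\|\varphi_r*f\|_{q,1}\,\frac{dr}r+\int_0^{R_0}r^d\,\|\varphi_r*f\|_\infty\,\frac{dr}r\le C\|f\|_1 .
\]
\end{theorem}

\begin{proof}
By \eqref{lorentz} and the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{besov}
\int_0^{R_0}r^{d/q'}\|\varphi_r*f\|_q\,\frac{dr}r\le C\|f\|_1,\qquad1<q\le\infty,
\end{equation}
where $q'$ is the conjugate index of $q$.

We use Corollary~\ref{dual} with $p=2q'$ and a finite $R\le R_0$. Let $z_{k,i}\in\M_\theta\cap L_1(\M_\theta)$ satisfy $\|z_{k,i}\|_{q'}\le r_k^{d/q'}$. Put
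\[
X_k=r_k^{-d}\sum_{i=1}^\ell\big(|z_{k,i}|^{q'}+|z_{k,i}^*|^{q'}\big),\qquad H_k=(r_k^dX_k)^{1/q'} .
\]
Then $z_{k,i}\lhd H_k$ by Lemma~\ref{dom}(iii). Since $\tau(X_k)\le2\ell$, the operator $X_k/(2\ell\,6^d)$ is admissible by \eqref{ergodic}. So Lemma~\ref{K}(ii) gives \eqref{data} with $a_k=C$. Taking the supremum over the $z_{k,i}$ and over $n$, we get
\[
\sum_{k\ge0}(RL^{-k})^{d/q'}\|\varphi_{RL^{-k}}*f\|_q\le C\|f\|_1 .
\]
Integrate this against $dR/R$ over $[R_1/L,R_1]$ and let $R_1\uparrow R_0$. This proves \eqref{besov}.
\end{proof}

Applying Theorem~\ref{main} to each entry of the kernel in \eqref{calderon}, we obtain the Hardy--Littlewood--Sobolev inequality at $p=1$.

\begin{corollary}\label{HLS}
Let $0<\alpha<d$ and let $f\in L_1(\M_\theta)^\ell$ be $\Psi$-constrained. Then
\[
\|I^\alpha f\|_{d/(d-\alpha),1}\le C\|f\|_1,
\]
with $C$ independent of $\theta$. The same holds for $T_e$ whenever $e$ is homogeneous of degree $-\alpha$. If $e$ has degree $-d$, then $\|T_ef\|_\infty\le C\|f\|_1$.
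\end{corollary}

By Lemma~\ref{examples}(ii), this applies for instance to every $f$ with $\sum_j\partial_jf_j=0$.

Next let $\A(\xi)$ be a matrix of homogeneous polynomials of degree $m$. Following \cite{VS}, the operator $\A(\partial)$ is \emph{elliptic} if $\A(\xi)$ is injective for all real $\xi\ne0$. It is \emph{canceling} if $\bigcap_{\xi\ne0}\operatorname{ran}\A(\xi)=\{0\}$.

\begin{corollary}\label{sobolev}
Let $\A(\partial)$ be elliptic and canceling. Let $x$ be either a tuple in $L_1(\T^d_\theta)$ with $\widehat x(0)=0$ and $\A(\partial)x\in L_1$, or a tuple in the Schwartz class of $\R^d_\theta$. If $1\le j\le\min(m,d)$ and $|\gamma|=m-j$, then
\begin{align*}
\|\partial^\gamma x\|_{d/(d-j),1}&\le C\|\A(\partial)x\|_1&&\text{when }j<d,\\
\|\partial^\gamma x\|_\infty&\le C\|\A(\partial)x\|_1&&\text{when }j=d.
\end{align*}
The constant depends only on $d$ and $\A$.
\end{corollary}

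\begin{proof}
Put $f=\A(\partial)x$ and $\A^\dagger=(\A^*\A)^{-1}\A^*$. The symbol $P=I-\A\A^\dagger$ satisfies $\ker P(\xi)=\operatorname{ran}\A(\xi)$. So Lemma~\ref{examples}(ii) applies to $f$. Moreover $\partial^\gamma x=T_ef$, where $e(\xi)=(2\pi i)^{-j}\xi^\gamma\A^\dagger(\xi)$ has degree $-j$. Now use Corollary~\ref{HLS}.
\end{proof}

Let $d\ge2$. The gradient is elliptic and canceling, which proves \eqref{qGN}. The symmetric gradient gives the Korn--Sobolev inequality
\[
\sum_i\|x_i\|_{d/(d-1),1}\le C_d\sum_{i,j}\|\partial_ix_j+\partial_jx_i\|_1.
\]
The operator $\nabla^d$ gives back the embedding $W_1^d(\T^d_\theta)\subset L_\infty(\T^d_\theta)$ of \cite{S1}.

\begin{remark}
For estimates valid for all $\theta$, the hypothesis on $P$ in Lemma~\ref{examples}(ii) cannot be weakened. Suppose that $v\ne0$ lies in every $\ker P(\xi)$. Then $gv$ satisfies the constraint for every $g\in L_1$, and Corollary~\ref{HLS} fails at $\theta=0$. At $\theta=0$ the exponent $d/(d-\alpha)$ is also optimal, by scaling.
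\end{remark}

\subsection{Fractional integrals and complete boundedness}

We give $L_q=L_q(\R^d)$ its natural operator space structure, and recall four facts. Let $1<q<\infty$.
\begin{enumerate}[(a)]
\item The completely bounded norm of $u:E\to F$ is the supremum over $N$ of the norms of $\mathrm{id}\otimes u:S_1^N(E)\to S_1^N(F)$. If $E\subset L_1$, then $S_1^N(E)\subset L_1(S_1^N)$ isometrically \cite{Pi}.
\item The dual of $S_1^N(L_q)$ is $\mathbb M_N(L_{q'})=[\mathbb M_N(L_\infty),\mathbb M_N(L_1)]_{1/q'}$ \cite{Pi}. Transposition is an isometry of these spaces, so we may use the trace pairing.
\item If $\|z\|_{\mathbb M_N(L_1)}\le1$, there is a positive matrix function $X$ with $z\lhd X$ almost everywhere and $\int X\le2$. This is the Wittstock--Paulsen theorem \cite[Chapter~8]{Pa} for the normal map $g\mapsto\int gz$.
\item Every $z$ in the unit ball of $[E_0,E_1]_\vartheta$ is a sum $\sum_{m\in\mathbb Z}2^{-m\vartheta}z^{(m)}$, convergent in $E_0+E_1$, with $\|z^{(m)}\|_{E_0}\le C_\vartheta$ and $\|z^{(m)}\|_{E_1}\le C_\vartheta2^m$ \cite[Theorems~3.3.1 and 4.7.1]{BL}.
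\end{enumerate}

\begin{theorem}\label{cb}
Let $\W$ be as in Theorem~\ref{classical}, $0<\alpha<d$ and $q=d/(d-\alpha)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I^\alpha:\W\cap L_1\to L_q$ is completely bounded;
\item $I^\alpha:\W\cap L_1\to L_q$ is bounded;
\item $\W$ contains no distribution $\delta_0\otimes v$ with $v\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If $\delta_0\otimes v\in\W$, then $L_1\otimes v\subset\W$. So (ii) implies (iii).

Assume (iii), and take $\Psi$ from Lemma~\ref{examples}(i). Let $\R^d$ act by translations on $\N=L_\infty(\R^d;\mathbb M_N)$. Every $f\in S_1^N(\W\cap L_1)$ is then $\Psi$-constrained. By (a), \eqref{calderon} and the integration in $R$ used for Theorem~\ref{main}, it suffices to show that
\begin{equation}\label{cbsum}
\sum_{k=0}^nr_k^{d/q'}\|\varphi_{r_k}*f\|_{S_1^N(L_q)}\le C\|f\|_1,
\end{equation}
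with $C$ independent of $N$, $n$ and $R$. We use Corollary~\ref{dual} with $p=2q'$.

Suppose first that $\|z_{k,i}\|_{\mathbb M_N(L_\infty)}\le1$ and $\|z_{k,i}\|_{\mathbb M_N(L_1)}\le t\,r_k^d$ for some $t>0$. By (c) and Lemma~\ref{dom}(iv), there are $X_k\ge0$ with $\int X_k\le1$ and
\[
z_{k,i}\lhd(2\ell t)^\beta(r_k^dX_k)^\beta,\qquad0<\beta\le1.
\]
We may assume that $X_k$ is bounded: multiply $z_k$ and $X_k$ by the indicator function of $\{\|X_k(\cdot)\|\le j\}$, and let $j\to\infty$ at the end. Then $X_k$ is admissible. Lemma~\ref{K}(ii), with $\beta=1$ and with $\beta=1/p$, and Corollary~\ref{dual} give
\[
\Big|\sum_{k,i}\tau\big((\varphi_{r_k}*f_i)z_{k,i}\big)\Big|\le C\min(t,t^{1/p})\,\|f\|_1 .
\]

Now let $\|z_{k,i}\|_{\mathbb M_N(L_{q'})}\le r_k^{d/q'}$. By (b), (d) and a dilation, $z_{k,i}=C\sum_m2^{-m/q'}z_{k,i}^{(m)}$, where the $z^{(m)}_{k,i}$ are as above with $t=2^m$. We may pair this series term by term with $\varphi_{r_k}*f_i\in L_1\cap L_\infty$. Since $1<q'<p$,
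\[
\sum_{m\in\mathbb Z}2^{-m/q'}\min(2^m,2^{m/p})<\infty .
\]
Thus \eqref{cbsum} follows from the duality in (b).
\end{proof}

The same proof applies to the multipliers $T_e$. In particular, the classical embedding \eqref{GN} is completely bounded.

\appendix
\section{Bounded solutions and open problems}

By duality, \eqref{qGN} shows that every $g\in L_d(\T^d_\theta)$ of trace zero is the divergence of a bounded tuple. Bourgain and Brezis \cite{BB1,BB2} proved more in the commutative case: the solution can also be taken in the critical space $W^1_d$. We now obtain such a statement in the critical Besov spaces of $\T^d_\theta$.

Let $\zeta$ be a Schwartz function such that $\widehat\zeta$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\ge0}\widehat\zeta(2^{-j}\xi)=1$ for $|\xi|\ge1$. As in \cite{XXY}, put
\[
\|x\|_{B^s_{p,t}}=|\widehat x(0)|+\big\|\big(2^{js}\|\zeta_{2^{-j}}*x\|_p\big)_{j\ge0}\big\|_{\ell_t}.
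\]
Let $\mathcal D(\xi)$ be a matrix of homogeneous polynomials of a common degree. Assume that its rank is constant on $\R^d\setminus\{0\}$ and that the spaces $\ker\mathcal D(\xi)$, $\xi\ne0$, span $\C^\ell$. Examples are the divergence for $d\ge2$, and the exterior derivative on $k$-forms for $1\le k\le d-1$.

\begin{theorem}\label{BB}
Let $1<p<\infty$, $1\le t\le\infty$ and $s=d/p$. For every $Z\in B^s_{p,t}(\T^d_\theta)^\ell$ there is a tuple $Y$ such that
\[
\mathcal D(\partial)Y=\mathcal D(\partial)Z,\qquad\|Y\|_\infty+\|Y\|_{B^s_{p,t}}\le C\|Z\|_{B^s_{p,t}}.
\]
The constant does not depend on $\theta$.
\end{theorem}

\begin{proof}
Let $P(\xi)$ be the orthogonal projection onto $\ker\mathcal D(\xi)$. It is smooth away from $0$, and $J=\int\phi P\,d\xi$ is invertible. So $\widehat\Psi=\phi PJ^{-1}$ defines a cancellation kernel with $\mathcal D(\xi)\widehat\Psi(r\xi)=0$ for all $r>0$. Take a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $B(2)$.

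Put $z_j=\zeta_{2^{-j}}*Z$, so that $z_j=\varphi_{2^{-j}}*z_j$. Put also
\[
H_j=\Big(\sum_i|z_{j,i}|^p+|z_{j,i}^*|^p\Big)^{1/p}.
\]
As in the proof of Theorem~\ref{main}, these satisfy \eqref{data} at scale $2^{-j}$ with $a_j=C2^{js}\|z_j\|_p$.

Split the indices $0\le j\le n$ into residue classes modulo $\log_2L$. Apply Theorem~\ref{correction} to each class, whose top scale $R$ lies in $[1/L,1]$. We obtain tuples $h_j$ such that
\[
Y^{(n)}=\widehat Z(0)\one+\sum_{j=0}^n\big(\varphi_{2^{-j}}*z_j-\Theta_{2^{-j}}*h_j\big)
\]
satisfies $\|Y^{(n)}\|_\infty\le C\|Z\|_{B^s_{p,t}}$. Let $b_j=2^{js}(\|z_j\|_p+\|h_j\|_p)$. By \eqref{size} and Young's inequality, $\|(b_j)\|_{\ell_t}\le C\|Z\|_{B^s_{p,t}}$.

For a Schwartz function $g$ we have $\|\zeta_{2^{-i}}*g_{2^{-j}}\|_1\le C_g\min(1,2^{2s(j-i)})$. Hence
\[
2^{is}\|\zeta_{2^{-i}}*Y^{(n)}\|_p\le C\sum_j2^{-s|i-j|}b_j ,
\]
and therefore $\|Y^{(n)}\|_{B^s_{p,t}}\le C\|Z\|_{B^s_{p,t}}$.

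Let $Y$ be a weak* cluster point of $(Y^{(n)})$. Each $\zeta_{2^{-i}}*Y$ involves only finitely many Fourier coefficients, so both bounds pass to $Y$. For each $\xi\in\mathbb Z^d$ we have $\mathcal D(\xi)\widehat{Y^{(n)}}(\xi)=\mathcal D(\xi)\widehat Z(\xi)$ for large $n$. So the equation passes to $Y$ as well.
\end{proof}

Take $d=p=t=2$ and $Z=\nabla\Delta^{-1}g$. This gives the exact analogue of the two-dimensional theorem of \cite{BB1}.

\begin{corollary}
Every $g\in L_2(\T^2_\theta)$ with $\tau(g)=0$ can be written as $g=\partial_1Y_1+\partial_2Y_2$ with $\|Y\|_\infty+\|\nabla Y\|_2\le C\|g\|_2$. The constant $C$ is absolute.
\end{corollary}

For $d\ge3$, the space $W^1_d$ is not a Besov space. The maps $\Gamma_Y$ respect $L_p$-norms, but we do not know how to control the square functions they produce.

\begin{problem}
Let $d\ge3$. Is every $g\in L_d(\T^d_\theta)$ of trace zero the divergence of a tuple in $L_\infty(\T^d_\theta)\cap W^1_d(\T^d_\theta)$?
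\end{problem}

Our last question concerns the martingale fractional integrals of \cite{RW}. For regular commutative filtrations it was answered in \cite{ASW}.

\begin{problem}
Let $(\mathcal R_k)$ be the dyadic filtration of the hyperfinite $\mathrm{II}_1$ factor. Let $W$ be a space of $\ell$-tuples of traceless $2\times2$ matrices. For which $W$ is the fractional integral $\sum_k2^{-k\alpha}dx_k$ of strong type $(1,1/(1-\alpha))$ on the martingales with $dx_k\in\mathcal R_{k-1}\otimes W$?
\end{problem}

\end{document}
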